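\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\Sb{\overline S}
\def\Hb{\overline H}
\def\mm{{\mathfrak m}}
\def\coker{{\rm coker}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}

\begin{document}

\title{Torsion in homology groups for particles on graphs of large treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study which graphs have torsion in the integral homology of their configuration spaces of indistinguishable particles, and we show that torsion of every kind is unavoidable. For every finite abelian group $A$, each graph of bounded degree and sufficiently large treewidth has a homology group that contains $A$. The same holds, with no bound on the degrees, for planar graphs and for graphs that exclude any fixed minor. We also show that the absence of torsion has no exact description by forbidden minors. There are planar graphs whose homology is torsion-free in all degrees and for all numbers of particles, but which have subgraphs with torsion of any prescribed order. For $2$-torsion, this rules out a possibility raised by Ramos and Wawrykow. The proofs combine the module structure of the \'Swi\k{a}tkowski complex with structural graph theory.
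\end{abstract}

\section{Introduction}

In the topological approach to quantum statistics, which goes back to Leinaas and Myrheim \cite{LM}, a system of $n$ indistinguishable particles in a space $X$ is described by a flat unitary vector bundle over the configuration space $C_n(X)$ of $n$-element subsets of $X$. The Chern classes of a flat bundle have finite order. Hence they can tell two statistics apart only if the integral homology of $C_n(X)$ has torsion. The familiar example is the class of order two that separates fermions from bosons in $\RR^3$.

When $X$ is a graph $\Gamma$, the first homology group is completely understood \cite{KP,HKRS}. For $n\geq2$ it has torsion if and only if $\Gamma$ is not planar, and this torsion consists of copies of $\ZZ_2$. Thus one only needs to find $K_5$ or $K_{3,3}$ inside $\Gamma$, and the rest of the graph plays no role. In search of further statistics, Maci\k{a}\.zek and Sawicki turned to the higher homology groups. They found closed formulae for trees, whose homology is free, and studied graphs glued at a vertex \cite{MS17}. Their later computations for other families produced no torsion apart from $\ZZ_2$ \cite{MS19}. Torsion of other orders was discovered in 2026 by An \cite{An} and, independently, by Ramos and Wawrykow \cite{RW}. They showed that $H_{m-1}(C_m(K_{m+1,2m-1}))$ contains $\ZZ_m$ for every $m\geq2$.

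These examples are dense and highly symmetric, and their torsion is fragile. For an odd prime $m$, the class of order $m$ dies when the graph is enlarged to $K_{2m-1,2m-1}$ \cite[Theorem E]{An}. It is therefore unclear how higher torsion is related to the structure of the graph. Ramos and Wawrykow pose this problem as \cite[Question 1.2]{RW}. They list as open whether a planar graph can have any torsion at all. They also point out that the absence of $2$-torsion might be a minor-closed property in all degrees at once, which would extend the theorem on $H_1$.

In this paper we show that higher torsion is the rule for large networks. Among graphs of bounded degree, or among graphs that exclude a fixed minor, large treewidth alone forces every prescribed finite abelian group to appear in the homology (Theorem \ref{thm:main}). This covers all large planar grids, large boxes in $\ZZ^d$ for $d\geq2$, and bounded-degree expanders. In particular, within such a class, the graphs with no $p$-torsion have bounded treewidth, for every prime $p$. The result is not a consequence of monotonicity under minors, because there is no such monotonicity, even for $p=2$ and even if all degrees and particle numbers are taken together (Theorem \ref{thm:notminor}).

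We work with the \'Swi\k{a}tkowski complex in the form developed by An, Drummond-Cole and Knudsen \cite{Sw,ADK19,ADK20}. In section \ref{sec:operations} we collect three operations on graphs under which homology passes to a direct summand. They are variants of known devices, namely the rigid tori of \cite{ADK22}, the splitting of pendant edges in \cite{An} and the coefficient cocycles of \cite[Lemma 2.5]{AnCup}. Section \ref{sec:rings} gives a source of torsion in rings of graphs. As in \cite{An,RW}, the orders come from Wilson's theorem on inclusion matrices \cite{Wilson}, but the matrices arise here in a different way. Sections \ref{sec:junctions} and \ref{sec:treewidth} extract such a ring from an arbitrary graph of large treewidth in the two classes above. For this we use the grid theorems of Korhonen \cite{Korhonen} and of Fomin, Golovach and Thilikos \cite{FGT}, and the tripod theorem of Robertson and Seymour \cite{RS9}. The torsion-free examples are in section \ref{sec:inherit}.

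\section{Preliminaries}

\subsection{Configuration spaces as chain complexes}

Graphs are finite, and they may have loops and multiple edges. Isolated vertices are always discarded. The space $C_n(\Gamma)$ depends only on the homeomorphism type of $\Gamma$, so we freely subdivide edges and suppress vertices of degree two. A \emph{leg} is an edge with an endpoint of degree one. We say \emph{circuit} for a cycle in a graph and keep the word \emph{cycle} for chains. Homology has integer coefficients.

For a vertex $v$, let $V_v$ be the group of integer combinations of the half-edges at $v$ whose coefficients sum to zero. Let $\ZZ[E]$ be the polynomial ring on the edges of $\Gamma$. The reduced \'Swi\k{a}tkowski complex is
\[S(\Gamma)=\ZZ[E]\otimes\bigotimes_{v}(\ZZ\oplus V_v).\]
Edges have degree $0$ and weight $1$, and elements of $V_v$ have degree $1$ and weight $1$. The differential is $\ZZ[E]$-linear, obeys the Leibniz rule, and replaces each half-edge by the edge that contains it. A term of a chain \emph{uses} $v$ if its factor at $v$ lies in $V_v$.

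\begin{theorem}[{\cite[Theorem 4.5, Proposition 4.9]{ADK19}, \cite[Theorem 2.10]{ADK20}}]
The part of $H_i(S(\Gamma))$ of weight $n$ is isomorphic to $H_i(C_n(\Gamma))$, naturally with respect to inclusions of subgraphs. Multiplication by an edge $e$ corresponds to adding a particle on $e$.
\end{theorem}

For connected $\Gamma$, let $R_\Gamma\subset\ZZ[E]$ be the subring generated by the differences of edges. Let $\Sb(\Gamma)\subset S(\Gamma)$ be the subcomplex with coefficients in $R_\Gamma$. We write $\Hb(\Gamma)$ for its homology and $\Hb_{i,k}(\Gamma)$ for the part of degree $i$ and weight $k$. This part vanishes for $k<i$. Since $S(\Gamma)=\Sb(\Gamma)\otimes\ZZ[e]$ for any edge $e$,
\begin{equation}\label{eq:stab}
H_i(C_n(\Gamma))\cong\bigoplus_{k\leq n}\Hb_{i,k}(\Gamma).
\end{equation}
Two gluing rules follow from the definition. If $\Gamma$ is obtained by joining a leg of $\Gamma_1$ and a leg of $\Gamma_2$ into one edge, then
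\begin{equation}\label{eq:tensor}
\Sb(\Gamma)=\Sb(\Gamma_1)\otimes_\ZZ\Sb(\Gamma_2).
\end{equation}
If $\Gamma^\circ$ is obtained by joining two legs $e,f$ of the same graph $\Gamma$, and $z=e-f$, then $\Sb(\Gamma^\circ)=\Sb(\Gamma)/z\Sb(\Gamma)$. This gives an exact sequence
\begin{equation}\label{eq:closing}
0\to\Hb(\Gamma)/z\Hb(\Gamma)\to\Hb(\Gamma^\circ)\to\ker\big(z:\Hb(\Gamma)\to\Hb(\Gamma)\big)\to0,
\end{equation}
in which the last map lowers the degree and the weight by one.

Let us next describe the basic chains. For $\gamma,\gamma'\in V_v$, the \emph{star cycle} $\sigma(\gamma,\gamma')=(\partial\gamma)\gamma'-(\partial\gamma')\gamma$ uses only the vertex $v$. It vanishes when $\gamma=\pm\gamma'$. For the graph $Y$ with three legs at one vertex we have $\Hb(Y)=\ZZ\oplus R_Y\sigma$, where $\sigma$ is the star cycle of a basis of $V_v$ and the second summand is free over $R_Y$.

A path from an edge $e$ to an edge $f$ defines a chain $g=\sum_vg_v$ with $\partial g=e-f$. Here $g_v$ is the incoming half-edge at $v$ minus the outgoing one. In the same way an oriented circuit $C$ defines a cycle $\alpha_C$, which describes one particle going around $C$. The next identity contains the usual $Q$- and $\Theta$-relations \cite{HKRS,ADK19}.

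\begin{lemma}\label{lem:path}
Let $g=\sum_vg_v$ and $g'=\sum_vg'_v$ with $g_v,g'_v\in V_v$. Then $(\partial g)g'-(\partial g')g$ is homologous to $\sum_v\sigma(g_v,g'_v)$.
\end{lemma}
\begin{proof}
The difference is the boundary of $\sum_{v\neq w}g_vg'_w$.
\end{proof}

We will often use the following two facts about a path $P$ from $e$ to $f$, with chain $g$.
\begin{itemize}
\item[(P1)] If a cycle $\xi$ uses no vertex of $P$, then $(e-f)\xi=\partial(g\xi)$ is a boundary.
\item[(P2)] For a circuit $C$, the cycle $(e-f)\alpha_C$ is homologous to a sum of star cycles at the common vertices of $P$ and $C$. This is Lemma \ref{lem:path} with $g'=\alpha_C$.
\end{itemize}

\subsection{Presentation of results}

Recall that a graph has large treewidth exactly when it has a large square grid as a minor \cite{RS5}. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\mathcal G$ be the class of graphs of maximum degree at most $\Delta$, or the class of graphs with no minor isomorphic to a fixed graph $F$. For every finite abelian group $A$ there is a number $w=w(\mathcal G,A)$ with the following property. If $\Gamma\in\mathcal G$ has treewidth at least $w$, then there is a degree $i$ such that $H_i(C_n(\Gamma))$ contains a subgroup isomorphic to $A$ for all sufficiently large $n$.
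\end{theorem}

The second result shows that it is not enough to find a subgraph with torsion.

\begin{theorem}\label{thm:notminor}
For every $t\geq1$ there are a planar graph $L_t$ and a subgraph $L_t'\subset L_t$ such that
\begin{enumerate}
\item[i)] $H_i(C_n(L_t))$ is torsion-free for all $i$ and $n$,
\item[ii)] $H_t(C_n(L_t'))$ contains $\ZZ_q$ whenever $2q-1\leq t$ and $n\geq t+q$.
\end{enumerate}
Hence, for every prime $p$, the class of graphs without $p$-torsion is not closed under taking subgraphs, and so it is not minor-closed.
\end{theorem}

The idea behind both theorems is as follows. Consider a graph with two legs $e$ and $f$. Multiplication by $z=e-f$ measures the obstruction to carrying a spectator particle from one leg to the other. Suppose that another particle runs around a circuit $C$ which the spectator has to cross. Then $z\alpha_C$ is a sum of exchanges, and it may be nonzero. An exchange occupies only one vertex, so the spectator can usually walk around it, and $z^2\alpha_C=0$. Thus $z$ has a Jordan block of size two. If $t$ such graphs are put in series, $z$ acts on the tensor product of the blocks by the inclusion matrices of subsets of a $t$-element set. Closing the series into a ring sets $z=0$, and the cokernels of these matrices become torsion.

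A single additional edge can destroy the Jordan block, which leads to Theorem \ref{thm:notminor}. For Theorem \ref{thm:main} we therefore have to remove the rest of the graph by operations that keep the homology under control. These operations cannot always shrink a branching region to one vertex. We classify the regions that remain and find a Jordan block for each type.

\section{Operations that preserve homology}\label{sec:operations}

We write $\Gamma'\preceq\Gamma$ if $\Gamma'$ is obtained from $\Gamma$ by homeomorphisms and the following operations.
\begin{itemize}
\item[(D1)] Delete a set $W$ of vertices, with all incident edges. Every vertex of $W$ must have degree at least three and must be adjacent to another vertex of $W$.
\item[(D2)] Replace a subgraph $N$ by a single edge $ab$. Here $N$ must contain a path between two distinct vertices $a,b$, and no other vertex of $N$ may meet an edge outside $N$.
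\item[(D3)] Delete the edges of a subgraph that meets the rest of the graph in at most one vertex.
\end{itemize}

\begin{theorem}\label{thm:summand}
If $\Gamma'\preceq\Gamma$, then there is $k\geq0$ such that $H_i(C_n(\Gamma'))$ is a direct summand of $H_{i+k}(C_{n+2k}(\Gamma))$ for all $i$ and $n$.
\end{theorem}
\begin{proof}
It is enough to consider one operation.

For (D3), let the deleted part meet $\Gamma'$ at $a$, and choose a half-edge $h$ of $\Gamma'$ at $a$. Send the deleted edges to the edge containing $h$, the deleted half-edges at $a$ to $h$, and the groups $V_v$ of the deleted vertices to zero. This is a retraction $S(\Gamma)\to S(\Gamma')$. If the deleted part is disjoint from $\Gamma'$, send all its generators to zero.

For (D2), send the edges of $N$ to the new edge, the half-edges of $N$ at $a$ and $b$ to the two new half-edges, and the other groups $V_v$ of $N$ to zero. This is a chain map $S(\Gamma)\to S(\Gamma')$. Restrict it to the subgraph in which $N$ is replaced by one of its $a$--$b$ paths. The restriction is a quasi-isomorphism, because the differences of consecutive edges of the path form a regular sequence.

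For (D1), call an edge \emph{inner} if both its ends are in $W$. At each $v\in W$ choose three half-edges $h_1,h_2,h_3$, on edges $e_1(v),e_2(v),e_3(v)$, such that $e_1(v)$ joins $v$ to another vertex of $W$. Put $\sigma_v=\sigma(h_1-h_3,h_2-h_3)$. Multiplication by $\prod_{v\in W}\sigma_v$ is a chain map $\iota:S(\Gamma')\to S(\Gamma)$ of degree $|W|$ and weight $2|W|$. We construct a left inverse, up to sign.

First take the coefficient of $\prod_{v\in W}(h_2-h_3)$, using the basis $\{h-h_3\}$ of each $V_v$. This is a chain map to $S(\Gamma'')\otimes\ZZ[\text{inner edges}]$, where $\Gamma''$ is $\Gamma'$ with a leg for each edge that led to $W$. It sends $\iota(x)$ to $\pm xf$, where
\[f=\prod_{v\in W}\big(e_1(v)-e_3(v)\big).\]
Order the monomials lexicographically, with the inner edges first. The leading monomial $\mu$ of $f$ involves only inner edges and has coefficient $\pm1$. Inner edges do not occur in the differential, so taking the coefficient of $\mu$ is a chain map to $S(\Gamma'')$. Since $f$ is homogeneous, this map sends $xf$ to $\pm x$. Finally, retract $S(\Gamma'')$ onto $S(\Gamma')$ as in (D3).
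\end{proof}

Note that these operations do not allow us to delete an arbitrary edge, or a vertex all of whose neighbours are kept.

\section{Rings of graphs}\label{sec:rings}

A \emph{link} is a connected graph $N$ with two distinguished legs $e,f$. We put $z=e-f$ and regard $\Hb(N)$ as a $\ZZ[z]$-module graded by weight. A \emph{ring} of links $N_1,\dots,N_t$ is obtained by joining the second leg of each $N_j$ to the first leg of $N_{j+1}$, cyclically.

For $c\in\{1,2\}$, let $J_c$ be the $\ZZ[z]$-module with $\ZZ$-basis $\xi,\tau$ and with $z\xi=c\tau$, $z\tau=0$. We call $N$ a \emph{Jordan link of type} $(d,c)$ if $\Hb_d(N)$ modulo $\ZZ$-torsion has a graded direct summand $J_c$ with $\xi$ of weight $d$.

\begin{lemma}\label{lem:criterion}
Let $\xi\in\Hb_{d,d}(N)$ satisfy $z^2\xi=0$. Suppose that there are $c'\in\{1,2\}$ and a homomorphism $\varphi:\Hb_{d,d+1}(N)\to\ZZ$ with $\varphi(z\xi)=c'$ and $\varphi(z\Hb_{d,d}(N))\subset c'\ZZ$. Then $N$ is a Jordan link of type $(d,1)$ or $(d,2)$.
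\end{lemma}
\begin{proof}
We work modulo torsion. If $z\xi$ is primitive, put $c=1$ and $\tau=z\xi$, and replace $\varphi$ by any homomorphism with $\varphi(\tau)=1$. Otherwise $c'=2$ and $z\xi=2\tau$ with $\varphi(\tau)=1$, and we put $c=2$. In both cases $z\tau=0$, so $\xi$ and $\tau$ span a copy of $J_c$. A retraction onto it is given by $\beta\mapsto c^{-1}\varphi(z\beta)\xi$ in weight $d$, by $\beta\mapsto\varphi(\beta)\tau$ in weight $d+1$, and by zero in higher weights. There is nothing in weights below $d$.
\end{proof}

\begin{lemma}\label{lem:planar}
Let $N$ be a link with a circuit $C$ such that every vertex of $C$ is avoided by some path from $e$ to $f$. Suppose that $N$ has an embedding in the plane with $e$ and $f$ on opposite sides of $C$. Then $N$ is a Jordan link of type $(1,1)$ or $(1,2)$.
\end{lemma}
\begin{proof}
By (P2), $z\alpha_C$ is a sum of star classes at vertices of $C$. By (P1), each of them is killed by $z$. So $z^2\alpha_C=0$.

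Sending two points of $N\subset\RR^2$ to the direction of the line through them gives a map $C_2(N)\to\RR P^1$, and hence a homomorphism $\varphi:H_1(C_2(N))\to\ZZ$. For $\beta\in\Hb_{1,1}(N)=H_1(N)$, the number $\varphi(e\beta)$ is twice the winding number of $\beta$ around the leg $e$, and similarly for $f$. Therefore $\varphi(z\beta)$ is always even, and $\varphi(z\alpha_C)=\pm2$. Lemma \ref{lem:criterion} applies.
\end{proof}

Let $U_{t,q}$ be the inclusion matrix between the $(q-1)$-subsets and the $q$-subsets of a $t$-element set. Wilson's theorem \cite{Wilson} states that, for $t\geq2q-1$, it is equivalent over $\ZZ$ to a diagonal matrix whose nonzero entries are $q-j$, with multiplicity $\binom tj-\binom t{j-1}$, for $0\leq j\leq q-1$.

\begin{theorem}\label{thm:ring}
Let $\Gamma$ be a ring of Jordan links of types $(d_1,c),\dots,(d_t,c)$, and let $D=\sum_jd_j$. If $2q-1\leq t$ and $n\geq D+q$, then $H_D(C_n(\Gamma))$ contains a subgroup isomorphic to
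\begin{equation}\label{eq:wilson}
\bigoplus_{j=0}^{q-1}\big(\ZZ_{c(q-j)}\big)^{\binom tj-\binom t{j-1}}.
\end{equation}
\end{theorem}
\begin{proof}
Let $N$ be the link obtained by joining $N_1,\dots,N_t$ in series, so that $\Gamma=N^\circ$ and $z=z_1+\dots+z_t$. Let $M=\Hb_D(N)$, and let $M'$ be $M$ modulo torsion. By (\ref{eq:tensor}) and the K\"unneth theorem, $J_c^{\otimes t}$ is a direct summand of the $\ZZ[z]$-module $M'$. Its part of weight $D+q$ has a basis indexed by $q$-subsets, which record the positions of the factors $\tau$. Multiplication by $z$ from weight $D+q-1$ to weight $D+q$ is $cU_{t,q}$. By Wilson's theorem, the group (\ref{eq:wilson}) is a direct summand of $M'/zM'$ in weight $D+q$.

In each weight, the surjection $M/zM\to M'/zM'$ has finite kernel, so it is also surjective on torsion subgroups. Every quotient of a finite abelian group is isomorphic to one of its subgroups. Hence (\ref{eq:wilson}) embeds in $M/zM$ in weight $D+q$. We conclude by (\ref{eq:closing}) and (\ref{eq:stab}).
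\end{proof}

\begin{coro}\label{cor:ring}
For every finite abelian group $A$ there is $t(A)$ with the following property. If $\Gamma$ is a ring of $t(A)$ Jordan links, then $A$ embeds in $H_i(C_n(\Gamma))$ for some $i$ and all sufficiently large $n$.
\end{coro}
\begin{proof}
Let $A$ have exponent $m$ and $r$ generators. Put $t=\max(2m+1,r+1)$ and $t(A)=2t$. Some $t$ of the links have the same $c$. Replace the others by edges, using (D2). For $q=m+1$, the term $j=1$ of (\ref{eq:wilson}) is $(\ZZ_{cm})^{t-1}$, which contains $A$.
\end{proof}

\section{Junctions}\label{sec:junctions}

A \emph{junction} is a connected graph $T$ together with three legs attached to it. The vertices of $T$ that carry the legs are its \emph{terminals}, and degrees are counted with the legs included. For a graph $G$ with vertices of degree one or three, we write $G[T]$ for any graph obtained by replacing the vertices of degree three by junctions. The junctions may all be different.

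A junction inside a larger graph can be simplified by those operations of section \ref{sec:operations} which change only the junction and keep its three legs connected. We call it \emph{irreducible} if it has no vertex of degree two and no such simplification lowers its number of edges. Every junction can be simplified to an irreducible one. By (D2) and (D3), an irreducible junction is a simple graph in which all degrees are at least three.

\subsection{Irreducible junctions}

A \emph{tripod} on three terminals consists of three internally disjoint paths between two non-terminal vertices $u,u'$, an interior vertex $y_i$ on the $i$th path, and three disjoint paths $Q_i$ from $y_i$ to the $i$th terminal. Each $Q_i$ may be trivial, and it meets the first three paths only in $y_i$. We use the case of three terminals of \cite[(2.4)]{RS9}. It states that if no set of at most two vertices separates some other vertex from all the terminals, then the graph either contains a tripod or can be drawn in a disc with the terminals on the boundary.

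\begin{lemma}\label{lem:types}
An irreducible junction $T$ is of one of the following types.
\begin{itemize}
\item[I.] It can be drawn in a disc, with the legs ending on the boundary.
\item[II.] It has three distinct terminals and exactly two other vertices $u,u'$, both adjacent to all terminals. It stays planar when an edge is added between any two terminals.
\item[III.] It has three distinct terminals and at least three other vertices. These are pairwise non-adjacent, and each is adjacent to all terminals.
\end{itemize}
\end{lemma}
\begin{proof}
If two legs share a terminal, then (D2) and (D3) reduce the junction to $Y$, which is of type I. So assume that the terminals are distinct. Irreducibility under (D2) and (D3) has two consequences. First, the hypothesis of the tripod theorem holds. Second, for every vertex $y$, no component of $T-y$ contains exactly one terminal. Otherwise we could apply (D2) between $y$ and the midpoint of a leg. Irreducibility under (D1) gives the following.
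\begin{itemize}
\item[$(*)$] Deleting a connected set of at least two non-terminal vertices disconnects the terminals.
\end{itemize}

Suppose that $T$ is not of type I, and take a tripod. If one of the paths from $u$ to the $y_i$ had an interior vertex, we could delete it together with $u$, and the terminals would stay connected through $u'$. Hence $u$, and likewise $u'$, is adjacent to $y_1,y_2,y_3$ in the tripod.

Suppose that $Q_1$ is not trivial. In $T-y_1$ there is a path from $Q_1-y_1$ to $\{u,u'\}\cup Q_2\cup Q_3$ whose interior avoids the tripod. By symmetry we may assume that it does not end at $u$. Then deleting $y_1$ and $u$ contradicts $(*)$. Thus the $y_i$ are the terminals.

By $(*)$, the only possible edge between non-terminal vertices is $uu'$. Every other non-terminal vertex has at least three neighbours, so it is adjacent to all terminals. If such a vertex exists, $(*)$ also excludes the edge $uu'$, and $T$ is of type III. Otherwise $T$ has five vertices. If $uu'$ is an edge, then by $(*)$ the terminals span at most one edge. So adding an edge between terminals never produces $K_5$, and $T$ is of type II.
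\end{proof}

\subsection{Homology of a junction of type III}

Let $T$ be of type III, with terminals $1,2,3$, legs $x_1,x_2,x_3$, and non-terminal vertices $u_1,u_2,u_3,\dots$ Here $S(T)$ includes the legs. Let $g^k_{ij}$ be the chain of the path from $x_i$ to $x_j$ through the vertices $i,u_k,j$. Then $\alpha_{ij}=g^1_{ij}-g^2_{ij}$ is the cycle of a circuit of length four. Let $\mm$ be the ideal of $\ZZ[x_1,x_2,x_3]$ generated by the differences $x_i-x_j$.

\begin{lemma}\label{lem:III}
For every numbering of the terminals:
\begin{itemize}
\item[a)] $(x_1-x_3)\alpha_{12}=(x_1-x_2)\alpha_{13}$ in homology,
\item[b)] $(x_1-x_2)(x_1-x_3)\alpha_{23}=0$ in homology,
\item[c)] there is a weight-preserving $\ZZ[x_1,x_2,x_3]$-linear map $\phi:S_1(T)\to\mm/\mm^3$ that vanishes on boundaries and satisfies $\phi(\alpha_{ij})=\pm(x_i-x_j)$.
\end{itemize}
\end{lemma}
\begin{proof}
a) Let $\sigma_k$ be the star cycle formed from the components of $g^k_{13}$ and $g^k_{12}$ at $u_k$. These two chains have equal components at terminal $1$ and share no other vertex. By Lemma \ref{lem:path}, the difference of the two sides of a) is homologous to $\sigma_1-\sigma_2$. The same lemma, applied to the cycles $g^k_{13}-g^l_{13}$ and $g^k_{12}-g^l_{12}$, shows that $\sigma_k+\sigma_l$ is a boundary for $k\neq l$. Therefore $\sigma_1=-\sigma_3=\sigma_2$ in homology.

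b) By (P2) for the path through $1,u_1,2$, the class $(x_1-x_2)\alpha_{23}$ is a sum of star classes at $u_1$ and at terminal $2$. The path through $1,u_2,3$ avoids both vertices, so (P1) applies.

c) Let $R_0$ be the subring generated by the $x_i-x_j$. Since $S(T)=\Sb(T)\otimes_{R_0}\ZZ[x_1,x_2,x_3]$, it is enough to define $\phi$ on $\Sb_1(T)$ as an $R_0$-linear map. Let $\pi_i:R_T\to\ZZ[\zeta]$ substitute $\zeta$ for $x_i$ and $0$ for all other edges. Let $L=\ZZ[\zeta]^3$, with the constants placed in weight one and with $R_0$ acting on the $i$th summand through $\pi_i$. Let $\varepsilon:L\to\ZZ$ be the sum of the three constant terms.

For $\gamma\in V_i$, let $\lambda(\gamma)$ be the coefficient of the half-edge that leads to $u_1$. Define $\tilde\phi:\Sb_1(T)\to L$ as follows. For $r\in R_T$ and $\gamma\in V_i$, send $r\gamma$ to $\lambda(\gamma)\pi_i(r)$ in the $i$th summand. Send the terms that use a non-terminal vertex to zero. Then $\tilde\phi$ vanishes on boundaries, because $\pi_i(\partial V_v)=0$ for $v\neq i$.

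Let $\mu:R_T\to\ZZ$ send a linear form to the sum of the coefficients of the three edges at $u_1$, and let $\mu$ vanish in all other weights. This map is $R_0$-linear, where $R_0$ acts on $\ZZ$ through its constant term. Checking each $V_v$ gives $\varepsilon\tilde\phi=\mu\partial$. Since $R_T$ is a free $R_0$-module, $\mu$ has a graded $R_0$-linear lift $\tilde\mu:R_T\to L$. The map $\tilde\phi-\tilde\mu\partial$ takes values in $\ker\varepsilon$, vanishes on boundaries, and agrees with $\tilde\phi$ on cycles.

It remains to identify $\ker\varepsilon$ in weights one and two. Consider the $R_0$-linear map $r\mapsto(\pi_i(r)/\zeta)_i$ from $\mm\cap R_0$ to $\ker\varepsilon$. It sends $x_i-x_j$ to the vector with entries $1$ and $-1$ in positions $i$ and $j$. For distinct $i,j,k$, it sends $(x_i-x_j)(x_i-x_k)$ to $\zeta$ in position $i$. So it is an isomorphism in weights one and two. Discarding the higher weights and inverting this isomorphism gives $\phi$. The vector $\tilde\phi(\alpha_{ij})$ has entries $\mp1$ and $\pm1$ in positions $i$ and $j$, which gives the stated values.
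\end{proof}

\subsection{Jordan links made of junctions}

We use the following three links. Each can be drawn in the plane with both legs in the outer face.
\begin{itemize}
\item $\Lambda_{\rm I}$ consists of two triangles $avw$ and $bv'w'$ and the edges $vv'$, $ww'$, with legs at $a$ and $b$.
\item $\Lambda_{\rm II}$ consists of two vertices joined by two edges, with a leg at each vertex.
\item $\Lambda_{\rm III}$ consists of a pentagon $swrw's'$ and a vertex $v$ adjacent to $s',w,w'$, with legs at $s$ and $r$.
\end{itemize}

\begin{theorem}\label{thm:links}
Let $X\in\{{\rm I},{\rm II},{\rm III}\}$. If all junctions in $N=\Lambda_X[T]$ are of type $X$, then $N$ is a Jordan link.
\end{theorem}
\begin{proof}
\emph{Type I.} Draw $\Lambda_{\rm I}$ with $a$ inside the square $vv'w'w$ and $b$ outside. Replace each vertex by a small disc containing its junction, reflected if necessary. Let $C$ be a circuit of $N$ that follows the square. It separates the two legs. A vertex of $T_v$ or $T_{v'}$ is avoided by a path between the legs through $T_w$ and $T_{w'}$, and vice versa. Lemma \ref{lem:planar} applies.

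\emph{Type II.} Let the terminals $1,2$ of the first junction be joined to the second junction, and let $C$ be the circuit $1,u,2,u'$. Draw the first junction in the plane together with an extra edge between $1$ and $2$. This edge and the path $u,3,u'$ have interlaced ends on $C$, so they lie on opposite sides of $C$. The second junction is also planar with the corresponding extra edge, so it can be drawn in place of that edge. Then $C$ separates the two legs. A path between the legs may use either of $u,u'$ and either of $1,2$. Lemma \ref{lem:planar} applies again.

\emph{Type III.} We assign variables $y_1,\dots,y_4$ to the edges outside $T_v,T_w,T_{w'}$. All edges in $T_s$ and $T_{s'}$, including their legs, get $y_1$. All edges in $T_r$, including its legs, get $y_2$. The edges $vw$ and $vw'$ get $y_3$ and $y_4$. We label the terminals of the remaining junctions by the indices of their legs. Thus $T_v$, $T_w$ and $T_{w'}$ have terminals $\{1,3,4\}$, $\{1,2,3\}$ and $\{1,2,4\}$. Put
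\[\xi=\alpha^v_{34}\,\alpha^w_{13}\,\alpha^{w'}_{14}\in\Hb_{3,3}(N).\]
By (P1), edges with the same variable act in the same way on classes that use only vertices of these three junctions. In particular $z$ acts as $y_1-y_2$. Parts a) and b) of Lemma \ref{lem:III} give
\[z^2\xi=(y_1-y_3)(y_1-y_4)\,\alpha^v_{34}\,\alpha^w_{12}\,\alpha^{w'}_{12}=0.\]

The complex $S(N)$ is the tensor product of the complexes of the six junctions over the shared edges. On $T_v,T_w,T_{w'}$ apply the maps $\phi$ of Lemma \ref{lem:III}. On $T_s,T_{s'},T_r$ send each edge to its variable and each $V_x$ to zero. Multiplying the results gives a weight-preserving map
\[\Phi:S_3(N)\to\ZZ[y_1,\dots,y_4]/(y_i-y_j)_{i,j}^{\,5},\]
where the denominator is the fifth power of the ideal of differences. The map $\Phi$ vanishes on boundaries, and
\[\Phi(z\xi)=\pm(y_1-y_2)(y_3-y_4)(y_1-y_3)(y_1-y_4).\]
The coefficient of $y_1^3y_3$ is therefore a homomorphism $\Hb_{3,4}(N)\to\ZZ$ with value $\pm1$ on $z\xi$. Lemma \ref{lem:criterion} applies with $c'=1$.
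\end{proof}

\section{Graphs of large treewidth}\label{sec:treewidth}

A \emph{model} of a simple graph $H$ in $\Gamma$ is a family of disjoint connected vertex sets $B_x$, $x\in V(H)$, such that $B_x$ and $B_y$ are adjacent if and only if $xy$ is an edge of $H$. If a model exists, $H$ is called an induced minor of $\Gamma$. We call the model \emph{clean} if every vertex outside $\bigcup_xB_x$ has a neighbour outside $\bigcup_xB_x$. We need two known theorems.
\begin{itemize}
\item For all $\Delta$ and $k$, every graph of maximum degree at most $\Delta$ and sufficiently large treewidth has the $k\times k$ grid as an induced minor \cite{Korhonen}.
\item For every $k$, every connected graph of sufficiently large treewidth can be contracted to $K_k$, $\Gamma_k$ or $\Pi_k$ \cite{FGT}. Here $\Gamma_k$ is the $k\times k$ grid with parallel diagonals added in all squares and with one corner joined to all boundary vertices. The graph $\Pi_k$ is $\Gamma_k$ with one more vertex, adjacent to all others.
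\end{itemize}

\begin{lemma}\label{lem:clean}
Let $\mathcal G$ be as in Theorem \ref{thm:main}, and let $H$ be a simple planar graph of maximum degree three. Every connected simple graph $\Gamma\in\mathcal G$ of sufficiently large treewidth has a clean model of $H$.
\end{lemma}
\begin{proof}
A large grid contains a subdivision of $H$, and halving the mesh makes this subdivision an induced subgraph. So $H$ is an induced minor of every large grid.

Suppose that $\Gamma$ has maximum degree at most $\Delta$. A minimal set of edges covering all vertices partitions $V(\Gamma)$ into stars, each with between $2$ and $\Delta+1$ vertices. Contract these stars. The resulting graph $\Gamma'$ has maximum degree at most $\Delta(\Delta+1)$, and its treewidth satisfies ${\rm tw}(\Gamma)+1\leq(\Delta+1)({\rm tw}(\Gamma')+1)$. By Korhonen's theorem, $\Gamma'$ has a model of $H$. Its preimage in $\Gamma$ is clean, since the complement is a union of stars.

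Suppose that $\Gamma$ has no minor $F$. Then it contracts to $\Gamma_k$ or $\Pi_k$ for a large $k$. The interior vertices of the grid span a graph of maximum degree six and large treewidth. By the first case, this graph has a clean model of $H$. The model stays clean in $\Gamma_k$ and in $\Pi_k$, because each additional vertex has a neighbour on the boundary of the grid. Finally, the preimage of a clean model under a contraction is clean.
\end{proof}

The next step turns the connections between the sets $B_x$ into single edges.

\begin{lemma}\label{lem:lanes}
Let $G$ be a cubic graph without loops, and let $H$ be obtained by placing ten new vertices on each edge of $G$. Let $\Gamma$ be a simple graph of minimum degree at least three with a clean model of $H$. Then $G[T]\preceq\Gamma$ for some choice of junctions.
\end{lemma}
\begin{proof}
We describe a set $W$ to which (D1) applies. It contains the complement $W_0$ of the model, and further vertices chosen separately for each edge $xy$ of $G$.

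Let $U$ be the union of the ten sets that subdivide $xy$. Let $P=p_1\dots p_k$ be a shortest path in $U$ from a neighbour of $B_x$ to a neighbour of $B_y$, so that $k\geq10$. Add to $W$ every vertex of $U\setminus P$ that has a neighbour in $W_0\cup(U\setminus P)$. Call the other vertices of $U\setminus P$ \emph{ears}. All neighbours of an ear lie in $P\cup B_x\cup B_y$.

Give $B_x$, $p_j$ and $B_y$ the positions $0$, $j$ and $k+1$. Since $P$ is shortest, an ear adjacent to $B_x$ can have only $p_1,p_2$ as neighbours on $P$, and we give it position $1$. Likewise, ears adjacent to $B_y$ get position $k$. Any other ear has at least three neighbours on $P$, at mutual distances at most two along $P$. So its neighbours are exactly $p_{j-1},p_j,p_{j+1}$ for some $j$, and we give it position $j$. Every edge now joins positions that differ by at most one.

For $j=3$ and $j=7$ do the following. If $p_j$ or $p_{j+1}$ is the only vertex in its position, do nothing. Otherwise choose an ear $u$ in position $j$, and add to $W$ the vertex $p_j$ and all ears adjacent to $p_j$ except $u$. These include an ear in position $j+1$, so each added vertex has a neighbour in $W$. Now $u$ is the only vertex left in position $j$, and it replaces $p_j$ in $P$.

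Delete $W$ by (D1). For each edge $xy$, there remain two vertices that are alone in their positions, one in position $3$ or $4$ and one in position $7$ or $8$. The part between them contains a path joining them, and it meets the rest of the graph only in these two vertices. Replace it by an edge, using (D2). What remains around each $B_x$ is a junction.
\end{proof}

We cannot choose the types of the junctions, so we need a Ramsey argument. We use the standard fact that every planar graph of maximum degree three has a subdivision inside some $3$-connected cubic planar graph, for instance inside a large wall.

\begin{lemma}\label{lem:ramsey}
Let $G$ be a simple cubic planar graph and let $k\geq1$. There is a simple cubic planar graph $G_k$ with the following property. For every colouring of its vertices with $k$ colours, $G_k$ contains a subdivision of $G$ whose branch vertices all have the same colour.
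\end{lemma}
\begin{proof}
Put $G_1=G$. Given $G_{k-1}$, choose a $3$-connected cubic planar graph $Q$ and a vertex $\omega$ such that $Q-\omega$ contains a subdivision of $G_{k-1}$. Obtain $G_k$ by replacing each vertex of $G$ by a copy of $Q-\omega$, with the three edges attached to the neighbours of $\omega$. This can be done in the plane.

If some copy misses colour $k$, we apply the induction hypothesis inside it. Otherwise we pick a vertex of colour $k$ in each copy. By Menger's theorem it is joined to $\omega$ in $Q$ by three internally disjoint paths. These paths form the required subdivision.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $t=t(A)$ be as in Corollary \ref{cor:ring}. Choose a simple cubic planar graph $G$ that contains, for each $X\in\{{\rm I},{\rm II},{\rm III}\}$, a subdivision of the ring of $t$ copies of $\Lambda_X$. Take $G_3$ from Lemma \ref{lem:ramsey}. Form $G^*$ by placing two new vertices on each edge of $G_3$ and doubling the edge between them. We call such a pair of vertices a \emph{digon}. Let $H$ be $G^*$ with ten new vertices on each edge. The planar graph $H$ depends only on $A$.

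Let $\Gamma\in\mathcal G$ have large treewidth. By (D3) we may pass to a component of maximal treewidth. By (D2), (D3) and homeomorphisms we may then remove loops, parallel edges and vertices of degree at most two. These steps keep the graph in $\mathcal G$, and they do not change the treewidth when it is at least three. So we may assume that $\Gamma$ is connected, simple and of minimum degree at least three. Lemmas \ref{lem:clean} and \ref{lem:lanes} give $G^*[T]\preceq\Gamma$.

Make all the junctions irreducible, and colour each vertex of $G_3$ by the type of its junction. For some $X$, the graph $G_3$ contains a subdivision of $G$ whose branch vertices have type $X$. Hence it contains a subdivision $Z$ of the ring of $t$ copies of $\Lambda_X$ with the same property.

For every edge of $G_3$ outside $Z$, delete the two junctions of its digon. Their vertices have degree at least three and form a connected set with at least two elements, so (D1) allows this. Remove the junctions at the vertices outside $Z$ by (D3). Replace everything that lies along a subdivided edge of $Z$ by a single edge, using (D2). The result is a ring of $t$ links of the form $\Lambda_X[T]$, in which all junctions have type $X$. By Theorem \ref{thm:links} these are Jordan links. Corollary \ref{cor:ring} and Theorem \ref{thm:summand} complete the proof.
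\end{proof}

\section{Is torsion inherited by larger graphs?}\label{sec:inherit}

Let $N_0$ be the link formed by a path $v_1v_2v_3v_4$ and a vertex $h$ adjacent to all four $v_j$, with legs at $v_1$ and $v_4$. Joining its legs gives the wheel with four spokes. The triangle $hv_2v_3$ satisfies the hypotheses of Lemma \ref{lem:planar}, since $v_1$ can be drawn inside it and $v_4$ outside. So $N_0$ is a Jordan link.

For a link $N$, let $N^+$ be obtained by placing a new vertex on each of the two legs and joining the new vertices by an edge, the \emph{chord}. We take $L_t$ to be the ring of $t$ copies of $N_0^+$, and $L_t'$ to be $L_t$ without the chords. Both graphs are planar. Since $L_t'$ is a subdivision of the ring of $t$ copies of $N_0$, part ii) of Theorem \ref{thm:notminor} follows from Theorem \ref{thm:ring}. For part i) we need two lemmas. The first is close to the computation for wheels in \cite{MS19}, and we include a direct proof.

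\begin{lemma}\label{lem:fan}
The groups $\Hb(N_0)$ and $\Hb(N_0)/z\Hb(N_0)$ are torsion-free.
\end{lemma}
\begin{proof}
By (\ref{eq:closing}) it is enough to show that $\Hb(\Gamma)$ is torsion-free for $\Gamma=N_0$ and $\Gamma=N_0^\circ$. Detach the four spokes $s_1,\dots,s_4$ from $h$, so that they become legs, and call the resulting graph $\Gamma_h$. Let $I$ be the ideal generated by the three differences $s_j-s_{j+1}$. The complex $\Sb(\Gamma)$ is the cone of the map $V_h\otimes\Sb(\Gamma_h)\to\Sb(\Gamma_h)$. Hence $\Hb(\Gamma)$ is an extension of a subgroup of $V_h\otimes\Hb(\Gamma_h)$ by $\Hb(\Gamma_h)/I\Hb(\Gamma_h)$. It suffices to prove that $\Hb(\Gamma_h)$ and this quotient are torsion-free.

For $\Gamma=N_0$, the graph $\Gamma_h$ is a tree made of four copies of $Y$. Put $R=R_{\Gamma_h}$. By (\ref{eq:tensor}),
\[\Hb(\Gamma_h)=\bigoplus_{W\subset\{1,2,3,4\}}(R/I_W)\prod_{j\in W}\sigma_j,\]
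where $\sigma_j$ is the star class at $v_j$, and $I_W$ is generated by the differences of edges at the vertices $v_j$ with $j\notin W$. A quotient of $R$ by differences of edges is a polynomial ring over $\ZZ$. This settles the first case.

For $\Gamma=N_0^\circ$, we join the legs $e,f$ of this tree. The element $z$ acts as zero on the summand $W=\emptyset$ and injectively on the others. By (\ref{eq:closing}), the new homology is $M\oplus\ZZ\alpha$ as a group. Here $\alpha$ is the class of the rim, and the submodule $M$ is the sum of the modules $R/(I_W,z)$. The quotient $M/IM$ is again a sum of polynomial rings, and in it each $\sigma_j$ spans a summand $\ZZ$. The only further relations modulo $I$ come from $(s_j-s_{j+1})\alpha$, which equals $\pm\sigma_j\pm\sigma_{j+1}$ by Lemma \ref{lem:path}. These three relations reduce $\ZZ^4$ to $\ZZ$ and create no torsion.
\end{proof}

Call a graded $\ZZ[z]$-module \emph{split} if it is the direct sum of a projective module and a free abelian group on which $z$ acts as zero.

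\begin{lemma}\label{lem:chord}
If $\Hb(N)$ and $\Hb(N)/z\Hb(N)$ are torsion-free, then $\Hb(N^+)$ is split.
\end{lemma}
\begin{proof}
Let the new vertices be $a$, with edges $x_1,e,g$, and $b$, with edges $x_2,f,g$. Here $g$ is the chord, $e,f$ are the legs of $N$, and $x_1,x_2$ are the legs of $N^+$. In this proof we write $y=e-f$ and $z=x_1-x_2$. Put $Q=\Hb(N)/y\Hb(N)$, and let $K$ be the kernel of $y$ on $\Hb(N)$.

Cut the chord into legs $g$ at $a$ and $g'$ at $b$. By (\ref{eq:tensor}), the cut graph has homology
\[(\ZZ\oplus R_a\sigma_a)\otimes\Hb(N)\otimes(\ZZ\oplus R_b\sigma_b),\]
where $R_a=\ZZ[g-e,\,x_1-g]$ and $R_b=\ZZ[f-g',\,g'-x_2]$. To restore the chord we apply (\ref{eq:closing}) to $g-g'=(g-e)+y+(f-g')$. This element acts as $y$ on the summand $\Hb(N)$. On the three summands containing $\sigma_a$ or $\sigma_b$ it is injective, and its cokernel is free over $\ZZ[z]$, because there $z=(x_1-g)+(g'-x_2)$. So we get an exact sequence of $\ZZ[z]$-modules
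\[0\to Q\oplus P\to\Hb(N^+)\xrightarrow{\ \delta\ }K\to0,\]
with $P$ free and with $z$ acting as zero on $Q$ and $K$.

Let $\eta\in V_a$ and $\eta'\in V_b$ satisfy $\partial\eta=e-g$ and $\partial\eta'=f-g$. Complete $\eta$ to a basis of $V_a$ by the element with boundary $x_1-g$. Define a $\ZZ[z]$-linear chain map $\rho:\Sb(N^+)\to\Sb(N)\otimes\ZZ[z]$ of degree $-1$ as follows. Discard the terms that use $b$, take the coefficient of $\eta$, and substitute $f$ for $g$ and $x_2$, and $f+z$ for $x_1$. In homology, $\rho$ vanishes on $Q$. It takes $P$ to multiples of $z$, since $\eta$ has coefficient $\pm(x_1-g)$ in $\sigma_a$.

For each element $m$ of a homogeneous basis of $K$, choose a representative $\tilde m$ and a chain $\nu$ of $\Sb(N)$ with $\partial\nu=y\tilde m$. Then $\beta_m=(\eta-\eta')\tilde m-\nu$ is a cycle with $\delta\beta_m=\pm m$ and $\rho\beta_m=m$. The subgroup $K$ is a direct summand of $\Hb(N)$, because the quotient embeds in $\Hb(N)$. Composing $\rho$ with a projection onto $K$ gives a surjection $\rho':\Hb(N^+)\to K\otimes\ZZ[z]$. It is an isomorphism on the submodule $B$ generated by the $\beta_m$. Thus $B$ is free and $\Hb(N^+)=B\oplus\ker\rho'$.

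The map $\rho'$ modulo $z$ agrees with $\delta$ up to signs, so $\ker\rho'$ lies in $Q\oplus P$. Moreover $zB\subset Q\oplus P$, so $\rho'$ maps $P$ onto the free module $z(K\otimes\ZZ[z])$. Hence $\ker\rho'$ is the sum of $Q$ and a projective module.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:notminor} i)]
By Lemmas \ref{lem:fan} and \ref{lem:chord}, the module $\Hb(N_0^+)$ is split. A tensor product of split modules, with $z$ acting as the sum of its actions on the factors, is split. So the link formed by $t$ copies of $N_0^+$ in series has split homology, by (\ref{eq:tensor}) and the K\"unneth theorem. On a split module, the kernel and the cokernel of $z$ are torsion-free. The result follows from (\ref{eq:closing}) and (\ref{eq:stab}).
\end{proof}

For example, $L_3$ has $21$ vertices and no torsion at all, while deleting three of its edges creates an element of order two in $H_3(C_5(L_3'))$.

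\section{Summary}

Torsion in $H_1$ is decided by two forbidden minors. We have shown that no such criterion exists for the homology as a whole, for any prime, and that a coarse criterion holds instead. Among graphs of bounded degree, and among graphs that exclude a minor, large treewidth forces every finite abelian group to appear. Large treewidth is not necessary, since the graphs $L_t'$ have treewidth three.

Several questions remain open. Theorem \ref{thm:main} does not cover graphs that have both large degrees and large complete minors, since they need not contain an induced grid minor. Large complete bipartite graphs do have torsion of every order, by \cite{An} and operation (D1), but we do not know whether the theorem holds for all graphs. The degree $i$ in our proof grows with the number of deleted vertices, and we have made no attempt to bound it. Finally, torsion is only a necessary condition for a flat bundle to have nontrivial Chern classes. We have not determined which of the classes found here, if any, are realised by quantum statistics.

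\end{document}
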